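\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\qed}{\hfill $\square$\medskip}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\La}{\operatorname{La}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Inf}{\mathsf{I}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\nchn}{\binom{n}{\lfloor n/2\rfloor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\em Proof.}}{\qed}

\begin{document}
\title{Avoiding Cubes in the Boolean Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How large must $n$ be before every red/blue coloring of the subsets of $[n]$ contains a monochromatic induced copy of the Boolean lattice $\B_d$?
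Axenovich and Walzer placed the answer between $2d$ and $d^2+2d$, and later work left the two bounds linear and quadratic.
We prove that $n$ must exceed $d^{3/2}/(400\ln d)$.
For copies that need not be induced, we prove the lower bound $d^{12/11-o(1)}$.
The construction starts from a result on the forbidden subposet problem: a family of subsets of $[n]$ with no induced copy of $\B_d$ can contain almost all of $\Omega(d^2/\ln n)$ consecutive levels.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\B_n$ for the Boolean lattice, or cube, of all subsets of $[n]=\{1,\dots,n\}$ ordered by inclusion.
Its \emph{level} of rank $i$ consists of the $i$-sets, and a \emph{full chain} is a chain with one set from each level.
An injection $f$ from a poset $P$ into $\B_n$ is a \emph{weak embedding} if $a<b$ implies $f(a)\subset f(b)$.
It is a \emph{strong embedding} if the converse holds as well.
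The image is called a weak copy or a strong (induced) copy of $P$, accordingly.
The largest size of a family in $\B_n$ with no weak copy of $P$ is $\La(n,P)$, and the largest size with no strong copy is $\La^*(n,P)$.

Dove and Griggs \cite{DovGri}, and independently Katona and Nagy \cite{KatNag}, found asymptotically how many pairwise unrelated copies of a fixed poset can be packed into $\B_n$.
Behind the work of Dove and Griggs lies the harder question of when a family must contain even one copy.
Cubes are the central test case, since every finite poset embeds strongly in one of them.
Any $d$ levels avoid $\B_d$, and the $d$ middle levels were long expected to be asymptotically best.
Ellis, Ivan, and Leader \cite{EllIvaLea} refuted this for $d\ge4$, and Tompkins \cite{Tom} refuted it for the diamond $\B_2$.
Their constructions gain a fraction of one level.
In the other direction, Gr\'osz, Methuku, and Tompkins \cite{GroMetTom1} showed that $\La(n,\B_d)=O(d^2)\nchn$.
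Methuku and P\'alv\"olgyi \cite{MetPal} showed that $\La^*(n,\B_d)\le C_d\nchn$ for some constant $C_d$ and all $n$.

The same gap between $d$ and $d^2$ appears when we ask a family and its complement to avoid cubes simultaneously.
The \emph{poset Ramsey number} $R(P,Q)$ is the least $n$ such that every red/blue coloring of $\B_n$ has a red strong copy of $P$ or a blue strong copy of $Q$.
Using weak copies instead defines $R_w(P,Q)$, which is at most $R(P,Q)$.
The basic bounds are due to Axenovich and Walzer.

\begin{theorem}[\cite{AxeWal}]\label{thm:AW}
For all positive integers $r$ and $b$,
$$r+b\le R(\B_r,\B_b)\le rb+r+b.$$
\end{theorem}

We recall the argument, as it shows what a better coloring has to achieve.

\medskip
\begin{proof}
For the lower bound, color $r$ levels of $\B_{r+b-1}$ red and the other $b$ levels blue.
For the upper bound, split the ground set into $[r]$ and blocks $W_0,\dots,W_r$ of size $b$.
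For each $I\subseteq[r]$, the sets
$$I\cup W_0\cup\dots\cup W_{|I|-1}\cup X,\qquad X\subseteq W_{|I|},$$
form a strong copy of $\B_b$.
If none of these copies is blue, then one red set from each gives a strong copy of $\B_r$.
\end{proof}

The two halves of this proof put different prices on one step up in the red cube: one level in the first half, and $b$ levels in the second.
The main open problem in poset Ramsey theory is to find the true price when $r=b=d$.
Lu and Thompson \cite{LuTho} improved the upper bound to $d^2-d+2$, and Axenovich and Winter \cite{AxeWin} to $d^2-(1-o(1))d\log_2d$.
The lower bound was raised to $2d+1$ by Cox and Stolee \cite{CoxSto} and by Bohman and Peng \cite{BohPen}, and to $2.02d$ for large $d$ by Winter \cite{Win}.
See \cite{GroMetTom2} for weak copies and the off-diagonal case.
Every published lower bound that we know of is linear in $d$.

Our first main theorem shows that the true order is larger by a power of $d$.

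\begin{theorem}\label{main:strong}
For all integers $r\ge b\ge2$,
$$R(\B_r,\B_b)>\frac{b\sqrt r}{400\ln r}.$$
In particular, $R(\B_d,\B_d)>d^{3/2}/(400\ln d)$.
\end{theorem}

Weak copies are harder to avoid, but the linear bound fails for them too.

\begin{theorem}\label{main:weak}
For all sufficiently large $d$, we have $R_w(\B_d,\B_d)>d^{12/11}/\ln^2d$.
\end{theorem}

If only one family has to avoid strong copies of the cube, we reach a nearly quadratic number of levels.

\begin{theorem}\label{main:density}
Let $n\ge2$, $d\ge1$, and $m\le d^2/(2000\ln n)$.
Given any $m$ consecutive levels of $\B_n$, there is a family with no strong copy of $\B_d$ that contains at least a proportion $1-1/n$ of each of them.
In particular, for $n=d^4$ and $d\to\infty$,
$$\La^*(n,\B_d)\ge(1-o(1))\frac{d^2}{8000\ln d}\nchn.$$
\end{theorem}

Thus the constant $C_d$ above is $\Omega(d^2/\ln d)$.

All three results come from forcing an embedded cube to skip levels.
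We cut $\B_n$ into bands of $\Theta(d)$ levels and place a sparse random up-set in each band.
From any starting point, a few steps in the embedded cube enter this up-set.
A copy that avoids the up-set must then move on to a higher band.
To get a coloring, we also give each generator of the up-set its own means of escape in the downward direction.

Forcing a cube to skip levels by means of specially chosen sets is also the idea behind the constructions in \cite{GroMetTom2,Win}.
Our random up-sets are variants of Talagrand's random monotone functions \cite{Tal}.
The two-stage form in Section~\ref{sec:color} resembles the functions used by Chen, Waingarten, and Xie \cite{CheWaiXie} in property testing.

We prove Theorem~\ref{main:density} in Section~\ref{sec:density} and build on it to prove Theorem~\ref{main:strong} in Section~\ref{sec:color}.
Section~\ref{sec:weak} deduces Theorem~\ref{main:weak} by showing that a weak copy of a cube in a lattice of not much larger dimension contains a large strong copy.

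\section{The Density Construction}\label{sec:density}

A \emph{band} of width $t$ and base rank $\ell$ is a family $\{S\in\B_n:\ell\le|S|<\ell+t\}$.
A family is a \emph{down-set} if it is closed under taking subsets, and an \emph{up-set} if it is closed under taking supersets.
For $n\ge2$ we put
$$\kappa=\lceil\ln 4n\rceil,\qquad\text{so that}\qquad e^\kappa\ge4n\quad\text{and}\quad\kappa\le5\ln n.$$

The only property of strong embeddings that we need is the following, which is part of their description in \cite{AxeWal}.

\begin{lemma}\label{lem:coord}
If $f:\B_d\to\B_n$ is a strong embedding, then there are distinct $x_1,\dots,x_d\in[n]$ such that $x_i\in f(I)$ if and only if $i\in I$.
\end{lemma}

\begin{proof}
Since $f$ is strong, we can choose $x_i\in f(\{i\})\setminus f([d]\setminus\{i\})$.
The stated equivalence follows because $f$ preserves inclusion, and it implies that the $x_i$ are distinct.
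\end{proof}

\begin{lemma}\label{lem:climb}
Let $L_0,\dots,L_{M-1}$ be consecutive bands, let $\F$ be contained in their union, and let $Mk\le d/2$.
Suppose that whenever $S\in\F\cap L_j$ and $D\subseteq[n]\setminus S$ has at least $d/2$ elements, there is a $k$-set $J\subseteq D$ such that no member of $\F\cap L_j$ contains $S\cup J$.
Then $\F$ has no strong copy of $\B_d$.
\end{lemma}

\begin{proof}
Suppose $f$ is a strong embedding of $\B_d$ with image in $\F$, and take $x_1,\dots,x_d$ from Lemma~\ref{lem:coord}.
Let $I_0=\emptyset$.
Given $I_s\subseteq[d]$ with $s<M$ and $|I_s|=sk$, apply the hypothesis to $S=f(I_s)$ and $D=\{x_i:i\notin I_s\}$.
Put $I_{s+1}=I_s\cup\{i:x_i\in J\}$.
Then $f(I_{s+1})$ contains $S\cup J$, so it lies in a higher band than $S$.
Hence $f(I_0),\dots,f(I_M)$ lie in $M+1$ different bands, which is impossible.
\end{proof}

We will select sets at random with the following probabilities.
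For integers $1\le k\le t$ and $\ell\ge0$, let $\theta=k/t$, and for $Y\subseteq[n]$ define
\begin{equation}\label{eq:p}
p(Y)=e^{-k}\,\theta^{|Y|}\,(1+\theta)^{-\ell-t}.
\end{equation}
Since $\theta\le1$, we have $0<p(Y)<1$.

\begin{lemma}\label{lem:weights}
Let $S\subseteq[n]$.
\begin{enumerate}
\item[(a)] If $|S|\le\ell+t$, then $\sum_{Y\subseteq S}p(Y)\le e^{-k}$.
\item[(b)] Let $|S|\ge\ell$, and let $D\subseteq[n]\setminus S$ have at least $25t$ elements.
Then the sum of $p(Y)$ over all $Y$ for which $Y\setminus S$ is a $k$-subset of $D$ is at least $e^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the binomial theorem, $\sum_{Y\subseteq S}p(Y)=e^{-k}(1+\theta)^{|S|-\ell-t}$, which gives (a).
The sum in (b) is
$$e^{-k}(1+\theta)^{|S|-\ell-t}\binom{|D|}{k}\theta^k\ \ge\ e^{-k}e^{-\theta t}\left(\frac{|D|\theta}{k}\right)^k\ \ge\ e^{-2k}25^k\ \ge\ e^k.$$
\end{proof}

So a random family chosen with these probabilities rarely has a member inside a given set of the band.
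Yet it has many members within $k$ steps of that set, whichever $25t$ directions are allowed.
The second fact holds with such high probability that we can have it for all sets at once.

\begin{proposition}\label{prop:down}
Let $n\ge2$, $t\ge\kappa$, and $\ell\ge0$.
There is a down-set $\D\subseteq\B_n$ with the following properties.
\begin{enumerate}
\item[(i)] $\D$ contains at least a proportion $1-1/n$ of every level of rank at most $\ell+t$.
\item[(ii)] If $|S|\ge\ell$ and $D\subseteq[n]\setminus S$ has at least $25t$ elements, then $S\cup J\notin\D$ for some $\kappa$-set $J\subseteq D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use (\ref{eq:p}) with $k=\kappa$, and put each $Y\subseteq[n]$ into a family $\Y$ independently with probability $p(Y)$.
Let $\D$ consist of the sets that contain no member of $\Y$.

Consider the level of rank $\min\{n,\ell+t\}$.
By Lemma~\ref{lem:weights}(a), the expected proportion of it lying outside $\D$ is at most $1/(4n)$.
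By Markov's inequality, this proportion exceeds $1/n$ with probability at most $1/4$.
A down-set is at least as dense in each lower level, as one sees by following a random full chain.
So (i) fails with probability at most $1/4$.

For fixed $S$ and $D$, property (ii) holds as soon as $\Y$ contains one of the sets counted in Lemma~\ref{lem:weights}(b).
It therefore fails with probability at most $\exp(-e^\kappa)\le e^{-4n}$.
There are $3^n$ pairs of disjoint sets, and $3^ne^{-4n}<1/4$.
Thus (i) and (ii) both hold for some choice of $\Y$.
\end{proof}

We can now prove Theorem~\ref{main:density}.
Let $t=\lfloor d/50\rfloor$.
If $t<\kappa$, then $d<50\kappa\le250\ln n$, so $m<d$.
In that case the $m$ full levels have no chain of $d+1$ sets, and we are done.

Suppose that $t\ge\kappa$, and let $M=\lfloor d/(2\kappa)\rfloor$.
Then
$$Mt\ge\frac{d}{4\kappa}\cdot\frac{d}{100}\ge\frac{d^2}{2000\ln n}\ge m,$$
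so the given levels are covered by $M$ consecutive bands $L_j$ of width $t$.
Take $\D_j$ from Proposition~\ref{prop:down}, with $\ell$ the base rank of $L_j$, and let $\F=\bigcup_j(L_j\cap\D_j)$.
Property (i) gives the required density.
Since $d/2\ge25t$ and $\D_j$ is a down-set, property (ii) gives the hypothesis of Lemma~\ref{lem:climb} with $k=\kappa$.
So $\F$ has no strong copy of $\B_d$.

Finally, when $n=d^4$ we may take $m=\lfloor d^2/(8000\ln d)\rfloor=o(\sqrt n)$.
Each of the $m$ middle levels then has $(1-o(1))\nchn$ members, and Theorem~\ref{main:density} follows.

\medskip
Upper bounds in this subject, including that of \cite{DovGri}, usually come from counting full chains.
Lu and Milans \cite{LuMil} conjectured, and M\'eroueh \cite{Mer} proved, that for every $P$ a random full chain meets a family with no strong copy of $P$ a bounded number of times on average.
For cubes this bound must be at least nearly quadratic, however large $n$ is.

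\begin{corollary}\label{cor:lubell}
For every $n\ge d^4$ there is a family in $\B_n$ with no strong copy of $\B_d$ that a uniformly random full chain meets at least $(1-o(1))d^2/(8000\ln d)$ times on average.
Here $o(1)\to0$ as $d\to\infty$, uniformly in $n$.
\end{corollary}

\begin{proof}
Let $N=d^4$ and $m=\lfloor d^2/(8000\ln d)\rfloor$.
Apply Theorem~\ref{main:density} to the lowest $m$ levels of $\B_N$, obtaining a family $\F_0$.
Split $[n]$ into $N$ classes as equally as possible, and label the classes by a uniformly random bijection with $[N]$.
This gives a map $\chi:[n]\to[N]$.
Let $\F$ consist of the sets $S$ such that $\chi$ is injective on $S$ and $\chi(S)\in\F_0$.

If $\F$ had a strong copy of $\B_d$, then $\chi$ would be injective on its top set and would carry it to a strong copy in $\F_0$.
So $\F$ has none.
Two distinct random elements of $[n]$ lie in the same class with probability at most $1/N$.
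Hence, for $i<m$, the expected density of $\F$ in the level of rank $i$ is at least $(1-m^2/N)(1-1/N)=1-o(1)$.
Sum over $i$, and choose a labeling for which the sum is at least its expectation.
\end{proof}

\section{The Coloring Construction}\label{sec:color}

It is tempting to color the family from Section~\ref{sec:density} red and everything else blue.
The difficulty is that all supersets of a selected set $Y$ within its band would be blue, and these contain large cubes.
We therefore attach to each $Y$ a second condition, which can always be destroyed by a few downward steps.
A blue set can then be spoiled at a cost proportional to the number of selected sets inside it.
We will arrange that the total of these numbers is small along every full chain.

Let $r\ge b\ge2$ and $x=b\sqrt r/(400\ln r)$.
If $x<r$, then Theorem~\ref{main:strong} follows from Theorem~\ref{thm:AW}.
So assume that $x\ge r$, and put
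$$n=\lfloor x\rfloor,\qquad t=\lfloor b/50\rfloor,\qquad k=\lfloor\sqrt r\ln r\rfloor,\qquad M=\lfloor n/t\rfloor+1.$$
We will color $\B_n$ with no red strong copy of $\B_r$ and no blue strong copy of $\B_b$.

First we check that the parameters satisfy
\begin{equation}\label{eq:param}
2\kappa\le k\le t,\qquad Mk\le\frac r2,\qquad \kappa\cdot\frac{2n\ln n}{k}\le\frac b2.
\end{equation}
The assumption $x\ge r$ says that $b\ge400\sqrt r\ln r$.
Hence $t\ge b/100\ge k$, and, as $r\ge b$, also $\sqrt r\ge400\ln r$.
Since $n\le r^{3/2}$, we have $\kappa\le7.5\ln r$, while $k\ge\frac12\sqrt r\ln r\ge200\ln^2r$.
This proves the first pair of inequalities.
Next, $n\ge r\ge t$ gives $M\le2n/t\le\sqrt r/(2\ln r)$, so $Mk\le r/2$.
Lastly,
$$\kappa\cdot\frac{2n\ln n}{k}\le7.5\ln r\cdot\frac{b\sqrt r}{400\ln r}\cdot\frac{3\ln r}{\frac12\sqrt r\ln r}=\frac{45b}{400}.$$

Partition $\B_n$ into the bands $L_j=\{S:jt\le|S|<(j+1)t\}$ for $0\le j<M$.
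For each $j$, apply Proposition~\ref{prop:down} with $\ell=\max\{0,n-(j+1)t\}$, and replace every member of the resulting down-set by its complement in $[n]$.
This gives an up-set $\U_j$ with two properties.
\begin{enumerate}
\item[(U1)] $\U_j$ contains at least half of every level of rank at least $jt$.
\item[(U2)] If $S\in L_j$ and $D\subseteq S$ has at least $25t$ elements, then $S\setminus J\notin\U_j$ for some $\kappa$-set $J\subseteq D$.
\end{enumerate}

Now make the following random choices, all independently, for each $j$ and each $Y\subseteq[n]$.
Put $Y$ into a family $\Y_j$ with probability $p_j(Y)$, given by (\ref{eq:p}) with our $k$ and $t$ and with $\ell=jt$.
Also let $\U_{j,Y}$ be the image of $\U_j$ under a uniformly random permutation of $[n]$.
Each $\U_{j,Y}$ satisfies (U2), and by (U1) it contains any given $S\in L_j$ with probability at least $1/2$.
Define the up-set
$$\A_j=\bigcup_{Y\in\Y_j}\{S\in\B_n: Y\subseteq S\text{ and }S\in\U_{j,Y}\}.$$
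We color a set $S\in L_j$ \emph{blue} if $S\in\A_j$, and \emph{red} otherwise.
For $S\in L_j$, let $y(S)$ be the number of members of $\Y_j$ contained in $S$.

\begin{proposition}\label{prop:color}
With positive probability, both of the following hold.
\begin{enumerate}
\item[(i)] If $S\in L_j$ and $D\subseteq[n]\setminus S$ has at least $25t$ elements, then $S\cup J\in\A_j$ for some $k$-set $J\subseteq D$.
\item[(ii)] If $S_0,\dots,S_s$ form a chain and lie in different bands, then
$$y(S_0)+\dots+y(S_s)\le\frac{2n\ln n}{k}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), fix $S\in L_j$ and $D$.
For each $Y$ such that $J=Y\setminus S$ is a $k$-subset of $D$, consider the event that $Y\in\Y_j$ and $S\in\U_{j,Y}$.
This event implies $S\cup J\in\A_j$, since $\U_{j,Y}$ is an up-set, and its probability is at least $p_j(Y)/2$.
The events for different $Y$ are independent.
By Lemma~\ref{lem:weights}(b), the probability that none occurs is at most $\exp(-e^k/2)\le e^{-2n}$.
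The set $S$ determines $j$, so (i) fails with probability at most $3^ne^{-2n}<1/2$.

For (ii), fix a full chain $C_0\subset C_1\subset\dots\subset C_n$.
Let $X$ count the pairs $(j,Y)$ with
$$Y\in\Y_j\qquad\text{and}\qquad Y\subseteq C_{\min\{n,(j+1)t\}}.$$
Then $X$ is a sum of independent indicator variables.
By Lemma~\ref{lem:weights}(a), its mean $\mu$ is at most $Me^{-k}$.
Since $M\le n+1\le e^\kappa\le e^{k/2}$, we have $\mu\le e^{-k/2}$.
Let $q=\lceil2n\ln n/k\rceil$.
A union bound over all choices of $q$ indicators gives
$$\Pr(X\ge q)\le\frac{\mu^q}{q!}\le e^{-kq/2}\le n^{-n}.$$
There are $n!\le n^n/2$ full chains.
So with probability at least $1/2$, every full chain has $X\le q-1<2n\ln n/k$.
This implies (ii), because $S_0,\dots,S_s$ lie on some full chain, and $X$ for that chain is at least $y(S_0)+\dots+y(S_s)$.
\end{proof}

Fix a coloring with properties (i) and (ii), and consider the red family first.
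We have $r/2\ge25t$, and $\A_j$ is an up-set.
So (i) gives the hypothesis of Lemma~\ref{lem:climb} with $d=r$.
As $Mk\le r/2$, there is no red strong copy of $\B_r$.

Now suppose that $f$ is a strong embedding of $\B_b$ whose image is blue, and take $x_1,\dots,x_b$ from Lemma~\ref{lem:coord}.
Starting with $I_0=[b]$, we construct sets $I_0\supset I_1\supset\cdots$ whose images $S_s=f(I_s)$ lie in strictly descending bands, and which satisfy
\begin{equation}\label{eq:descent}
|I_s|\ge b-\kappa\big(y(S_0)+\dots+y(S_{s-1})\big).
\end{equation}

Assume that $I_0,\dots,I_s$ have been constructed, and let $S_s\in L_j$.
By (\ref{eq:descent}), property (ii), and (\ref{eq:param}), we have $|I_s|\ge b/2\ge25t$.
So we may apply (U2) with $S=S_s$ and $D=\{x_i:i\in I_s\}$.
For every $Y\in\Y_j$ with $Y\subseteq S_s$, it gives a $\kappa$-set $J_Y\subseteq D$ such that
\begin{equation}\label{eq:escape}
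S_s\setminus J_Y\notin\U_{j,Y}.
\end{equation}
Form $I_{s+1}$ by deleting from $I_s$ every $i$ for which $x_i$ belongs to one of the sets $J_Y$.
At most $\kappa\,y(S_s)$ indices are deleted, so (\ref{eq:descent}) continues to hold.
Moreover, $S_{s+1}=f(I_{s+1})$ is contained in $S_s\setminus J_Y$ for each of these $Y$.

We claim that $S_{s+1}\notin\A_j$.
Otherwise there is a $Y\in\Y_j$ with $Y\subseteq S_{s+1}$ and $S_{s+1}\in\U_{j,Y}$.
Then $Y\subseteq S_s$, so $J_Y$ is defined, and the up-set $\U_{j,Y}$ contains $S_s\setminus J_Y$.
This contradicts (\ref{eq:escape}).
Since $S_{s+1}$ is blue, it follows that $S_{s+1}\notin L_j$.
Being a subset of $S_s$, it lies in a lower band.

The construction can therefore be continued forever, although there are only $M$ bands.
Hence there is no blue strong copy of $\B_b$.
We conclude that $R(\B_r,\B_b)\ge n+1>x$, and Theorem~\ref{main:strong} is proved.

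\section{Weak Embeddings}\label{sec:weak}

Lemma~\ref{lem:coord} fails for weak embeddings.
Indeed, a long enough chain is a weak copy of $\B_d$.
But a chain needs exponentially many ground elements, and with far fewer elements much of the structure of the cube must survive.

\begin{proposition}\label{prop:weak}
There are constants $c>0$ and $\sigma_0$ such that the following holds for all integers $d\ge1$ and $\sigma\ge\sigma_0$.
Every weak embedding of $\B_d$ into $\B_{\sigma d}$ restricts to a strong embedding on an interval of $\B_d$ of dimension at least
$$\frac{c\,d}{\sigma^3\ln^4\sigma}.$$
\end{proposition}

We will observe the images of a random chain through Gaussian noise.
Injectivity ensures that much information survives the noise.
This is possible only if many elements of $[d]$ have a lasting effect on the image, and such elements will span the required interval.

We use Shannon entropy $\Ent$ and mutual information $\Inf$, with natural logarithms, and write $h$ for the binary entropy function.
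Besides their basic properties we need the Gaussian channel bound \cite[Chapter 9]{CovTho}.
It states that if $T=(T_x)$ is a random vector and $Z=(Z_x)$ is an independent vector of independent standard normal variables, then
\begin{equation}\label{eq:gauss}
\Inf(T;T+\delta Z)\le\sum_x\frac12\ln\left(1+\frac{\Var T_x}{\delta^2}\right)\le\sum_x\frac{\Var T_x}{2\delta^2}.
\end{equation}

\begin{proof}
Let $n=\sigma d$, let $f:\B_d\to\B_n$ be a weak embedding, and set
$$K=\lceil240\,\sigma\ln\sigma\rceil,\qquad \tau=\frac{1}{240K\sigma\ln\sigma},\qquad \delta^2=15\sigma K.$$
Let $u_1,\dots,u_d$ be independent and uniform in $[0,1]$, and put $I(q)=\{a\in[d]:u_a\le q\}$.
The polynomial $g(q)=\E|f(I(q))|$ is nondecreasing on $[0,1]$, with values in $[0,n]$.
Differentiating with respect to the inclusion probability of each element in turn gives the Margulis--Russo formula
\begin{equation}\label{eq:russo}
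g'(q)=\sum_{a\in[d]}\E\,\big|f(I(q)\cup\{a\})\setminus f(I(q)\setminus\{a\})\big|.
\end{equation}

We first choose a range in which $g$ grows slowly.
If $q_0$ is uniform in $[1/4,1/2]$, then $g'(q_0+v)$ has mean at most $4n$ for every $0\le v\le K\tau$.
By Markov's inequality, we can fix $q_0$ so that the numbers $q_s=q_0+s\tau\in[1/4,3/4]$ satisfy
\begin{equation}\label{eq:slow}
\sum_{s=1}^Kg'(q_s)\le12nK\qquad\text{and}\qquad g(q_K)-g(q_1)\le12nK\tau.
\end{equation}

Write $I_s=I(q_s)$ for $1\le s\le K$.
For $a\in[d]$ and $x\in[n]$, define
$$V_a=|\{s:a\in I_s\}|,\qquad T_x=|\{s:x\in f(I_s)\}|,\qquad W_x=T_x+\delta Z_x,$$
where the $Z_x$ are standard normal variables, independent of each other and of the $u_a$.
The variables $V_a$ are independent, and $V=(V_a)$ determines the chain $I_1\subseteq\dots\subseteq I_K$.
Write $V_{-a}$ for $V$ with the entry $V_a$ omitted.
We estimate $\Inf(V;W)$ in two ways.

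For the lower estimate, let $G=\{x:W_x>K/2\}$.
If $x\in f(I_1)$ then $T_x=K$, and if $x\notin f(I_K)$ then $T_x=0$.
By (\ref{eq:slow}) and the normal tail bound, the symmetric difference $G\mathbin{\triangle}f(I_1)$ has expected size at most
$$12nK\tau+ne^{-K^2/(8\delta^2)}\le n\left(\frac1{20\sigma\ln\sigma}+\frac1{\sigma^2}\right)\le\varepsilon n,$$
where $\varepsilon=1/(10\sigma\ln\sigma)$ and $\sigma$ is large.
Since $f$ is injective, $W$ and this symmetric difference together determine $I_1$.
Subadditivity of entropy and concavity of $h$ now give
$$\Ent(I_1\mid W)\le n\,h(\varepsilon)\le n\varepsilon\ln(e/\varepsilon)\le d/5$$
for large $\sigma$.
Also $\Ent(I_1)=d\,h(q_1)\ge d\,h(1/4)>d/2$.
Therefore
\begin{equation}\label{eq:lower}
\Inf(V;W)\ge\Inf(I_1;W)\ge 3d/10.
\end{equation}

For the upper estimate, let $w_{x,a}$ be the number of indices $s$ such that
\begin{equation}\label{eq:pivot}
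x\in f(I_s\cup\{a\})\setminus f(I_s\setminus\{a\}).
\end{equation}
This number depends only on $V_{-a}$.
By (\ref{eq:russo}) and (\ref{eq:slow}), we have $\sum_{x,a}\E\,w_{x,a}\le12nK$.
Call $a$ \emph{heavy} if $w_{x,a}\ge2$ for some $x$, and let $\eta$ be the expected number of heavy elements.

The chain rule and the independence of the $V_a$ give
$$\Inf(V;W)=\sum_a\Inf(V_a;W\mid V_1,\dots,V_{a-1})\le\sum_a\Inf(V_a;W\mid V_{-a}).$$
Condition on a value of $V_{-a}$.
If $a$ is heavy, we bound the conditional information by $\Ent(V_a)\le\ln(K+1)$.
Suppose $a$ is not heavy.
As $V_a$ varies, $T_x$ stays in an interval of length $w_{x,a}\le1$, so its conditional variance is at most $w_{x,a}/4$.
By (\ref{eq:gauss}), the conditional information is then at most $\sum_xw_{x,a}/(8\delta^2)$.
Altogether,
$$\Inf(V;W)\le\eta\ln(K+1)+\frac{12nK}{8\delta^2}=\eta\ln(K+1)+\frac d{10}.$$
Comparing this with (\ref{eq:lower}), we obtain $\eta\ge d/(5\ln(K+1))$.

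It remains to find the interval.
For $1\le s<K$, let $E_{a,s}$ be the event
$$f(I_s\cup\{a\})\not\subseteq f(I_{s+1}\setminus\{a\}).$$
If (\ref{eq:pivot}) holds for the same $x$ at two indices $s<s'$, then $x$ lies in $f(I_s\cup\{a\})$ but not in $f(I_{s'}\setminus\{a\})$.
The latter set contains $f(I_{s+1}\setminus\{a\})$, so $E_{a,s}$ occurs.
Hence $\sum_{a,s}\Pr(E_{a,s})\ge\eta$.

Let $A_s$ be the set of $a\in I_{s+1}\setminus I_s$ for which $E_{a,s}$ occurs.
The event $E_{a,s}$ is independent of $u_a$, and $a\in I_{s+1}\setminus I_s$ with probability $\tau$.
So $\sum_s\E|A_s|\ge\tau\eta$.
For some outcome and some $s$, we therefore have
$$|A_s|\ge\frac{\tau\eta}{K}\ge\frac{d}{1200K^2\sigma\ln\sigma\,\ln(K+1)}\ge\frac{c\,d}{\sigma^3\ln^4\sigma},$$
with $c>0$ an absolute constant.

Finally, let $J,J'\subseteq A_s$ and $a\in J\setminus J'$.
Then $f(I_s\cup J)$ contains $f(I_s\cup\{a\})$, while $f(I_s\cup J')$ is contained in $f(I_{s+1}\setminus\{a\})$.
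By $E_{a,s}$, it follows that $f(I_s\cup J)\not\subseteq f(I_s\cup J')$.
Thus $f$ is strong on the interval from $I_s$ to $I_s\cup A_s$.
\end{proof}

To deduce Theorem~\ref{main:weak}, let $d$ be large and put
$$\sigma=\lceil d^{1/11}/\ln^2d\rceil,\qquad d'=\lceil d^{8/11}\ln d\rceil.$$
Then $cd/(\sigma^3\ln^4\sigma)\ge(c/8)\,d^{8/11}\ln^2d\ge d'$.
By Proposition~\ref{prop:weak}, every weak copy of $\B_d$ in $\B_{\sigma d}$ contains a strong copy of $\B_{d'}$.
On the other hand, Theorem~\ref{main:strong} gives
$$R(\B_{d'},\B_{d'})>\frac{d^{12/11}\sqrt{\ln d}}{400}>\sigma d.$$
So $\B_{\sigma d}$ has a coloring with no monochromatic strong copy of $\B_{d'}$, and hence with no monochromatic weak copy of $\B_d$.
This proves Theorem~\ref{main:weak}.

\section{Concluding Remarks}\label{sec:remarks}

Theorems~\ref{thm:AW} and~\ref{main:strong} leave the growth exponent of $R(\B_d,\B_d)$ between $3/2$ and $2$.
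Our exponent comes from balancing two costs.
Up to constants and logarithms, the red argument uses $nk/d$ of the $d$ available steps, and the blue argument uses $n/k$ of them.
Both are at most $d$ only when $n\le d^{3/2}$.
We suspect that $3/2$ is the true exponent, but we have no upper bound to support this.
The exponent $12/11$ for weak copies is unlikely to be sharp.

Proposition~\ref{prop:weak} also transfers Theorem~\ref{main:density} to weak copies.
A weak copy of $\B_d$ in $\sigma d$ consecutive levels lies in an interval of dimension less than $\sigma d$.
With $\sigma=\lceil d^{1/7}/\ln^2d\rceil$ and $d$ large, it therefore contains a strong copy of a cube of dimension $\lceil d^{4/7}\ln d\rceil$.
Applying Theorem~\ref{main:density} to this smaller cube gives
$$\La(n,\B_d)\ge d^{8/7-o(1)}\nchn\qquad\text{for }n=d^4.$$

Theorem~\ref{main:density} improves on the $d$ middle levels only while $\ln n$ is less than a small multiple of $d$.
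It says nothing about the ratio $\La^*(n,\B_d)/\nchn$ as $n\to\infty$ with $d$ fixed.
Corollary~\ref{cor:lubell} does hold for all large $n$, but its families lie near the bottom of the lattice.
It would be interesting to know whether a nearly quadratic number of middle levels can be almost filled for every $n$.

\end{document}
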